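\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ctem}{\mathcal C^{\mathrm{tem}}}

\begin{document}
\title[A short proof of comparison principles]{A short proof of the comparison principles for stochastic reaction-diffusion equations on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35B51}

\begin{abstract}
Consider the equation
\[
\partial_tu=\mathcal L^*u+b(t,x,u)+\sigma(t,x,u)\dot W
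\]
on a metric measure space, with a Feller generator $\mathcal L$, Lipschitz coefficients, and Gaussian noise that is white in time. Fan, Sun and Yang recently proved well-posedness, weak and strong comparison, and strict positivity for this equation. We give a short self-contained proof of all four statements. Weak comparison follows from one explicit recursion whose terms are non-negative by construction. Strong comparison then follows from Mueller's iteration, with Markov's inequality as the only tail estimate. Two hypotheses of the original comparison theorem are not needed: spatial continuity of the coefficients, and off-diagonal decay of the heat kernel in the covariance norm.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\mathcal L$ generate a Markov process on a metric measure space $(\X,d,m)$. This paper concerns the order properties of the equation
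\begin{equation}\label{eq:spde}
\partial_tu_t(x)=\mathcal L^*u_t(x)+b(t,x,u_t(x))+\sigma(t,x,u_t(x))\dot W_t(x),\qquad u_0=f .
\end{equation}
The \textbf{comparison principle} says that ordered initial values give ordered solutions. The \textbf{strong comparison principle} says that the order is strict everywhere at all positive times, unless the initial values coincide. \textbf{Strict positivity} is the corresponding statement for a single solution and the zero function.

On the real line these results go back to Mueller \cite{Mue} and Shiga \cite{Shi}. Later work includes the comparison theorem of Kotelenez \cite{Kot}, the extensions to fractional Laplacians \cite{CK} and to colored noise on $\R^d$ \cite{CH}, and a proof of strict positivity for the linear equation through directed polymers \cite{MF}.

Fan, Sun and Yang \cite{FSY} established all three properties on metric measure spaces, under abstract hypotheses on a possibly non-symmetric heat kernel. We know of no other proof in this generality. For weak comparison they replace the generator by a bounded operator, mollify the noise, and apply Tanaka's formula. Passing to the limit involves eight error terms and a set of estimates for Poisson mixtures of heat kernels. A second approximation then removes a H\"older assumption on the coefficients. For strong comparison they develop exponential tail bounds by chaining, first on balls and then on the whole space.

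Our proof avoids these steps. The difference $v$ of two solutions satisfies a linear equation $\partial_tv=\mathcal L^*v+v\dot M$, where $\dot M=a_1+a_2\dot W$ and $a_1,a_2$ are bounded and predictable. We do not regularize $\mathcal L$, $a_1$ or $a_2$. We compare $v$ with the sequence
\begin{equation}\label{eq:idea}
w_{k+1}=P^*_\delta\Big[w_k+\big(\zeta_k\vee(-1)\big)\big(w_k\wedge|v_{k\delta}|\big)\Big],
\end{equation}
where $P^*$ is the heat semigroup and $\zeta_k$ is the convolution of the heat kernel with $\dot M$ over one time step of length $\delta$. The truncation at $-1$ keeps $w_k$ non-negative, and its cost is smaller than any power of $\delta$. The truncation at $|v_{k\delta}|$ makes a separate moment bound for $w_k$ unnecessary. By the Chapman--Kolmogorov identity, the kernels produced by \eqref{eq:idea} recombine exactly into the heat kernel. One Gronwall estimate then shows that $w_k$ is close to $v_{k\delta}$.

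For strict positivity we run Mueller's iteration on the same linear equation. A polynomial bound on the failure probability of each step is enough, and the Kolmogorov estimate used to construct the solution already provides it.

Several ingredients come from earlier work. Linearization is standard. Mueller and Nualart \cite{MN} applied Mueller's iteration to linear equations with bounded adapted coefficients, using linearity to rescale. Comparison for such equations on the line is proved by regularization in \cite[Section 2]{LXY} and \cite[Section 3.2]{Red}. Cannizzaro, Friz and Gassiat \cite{CFG} gave a pathwise version of the iteration, in which a short-time bound takes the place of large deviations. The closest precedent for \eqref{eq:idea} is the work of Br\'ehier, Cohen and Ulander \cite{BCU}. They deduce non-negativity on $[0,1]$ from the convergence of a splitting scheme built from finite differences and geometric Brownian motions. That a discrete equation preserves order when its noise increments are small appears in \cite[Theorem 3.5]{FK}. Finally, well-posedness is obtained by the usual Picard iteration, and our kernel bounds follow the computation in \cite[Lemmas 2.3 and 2.4]{FSY}. The new part is the recursion \eqref{eq:idea} and its analysis in Section \ref{sec:weak}.

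No result of \cite{FSY} is used in the proofs. Beyond basic stochastic calculus, we rely only on the stochastic Fubini theorem and the Kolmogorov--Chentsov theorem.

The rest of this section gives the hypotheses and the statements. Section \ref{sec:pre} records three standard lemmas, which are proved in Appendix \ref{sec:app}. Sections \ref{sec:wp}, \ref{sec:weak} and \ref{sec:strong} treat well-posedness, weak comparison and strong comparison, in that order.

\subsection{Model setups}\label{sec:setup}
The assumptions in this subsection are the standing assumptions of \cite{FSY}, and they are in force throughout.

\subsubsection*{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_{L^1}$ for the norm of $L^1(\X,m)$, and $r^\pm=\max(\pm r,0)$. The letter $C$ denotes a finite constant that may change between occurrences. It never depends on time or space variables, on step sizes, or on running indices.

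\subsubsection*{The metric measure space}
The space $(\X,d)$ is complete, separable and locally compact, and the Radon measure $m$ has full support. Open balls are written $B_r(x)$. For each $R\ge1$ there are $C_R,D_R>0$ such that, for all $x\in\X$ and $\eps\in(0,1]$,
\begin{equation}\label{a:entropy}
B_R(x)\text{ is covered by at most }C_R\eps^{-D_R}\text{ balls of radius }\eps .
\end{equation}

\subsubsection*{The state spaces}
We are given a continuous weight $h\ge1$, a number $\lambda_0>0$, and finitely or countably many points $x_n$ such that
\begin{equation}\label{a:weight}
\X=\bigcup_nB_1(x_n),\qquad\sum_nh(x_n)^{-\lambda_0}<\infty,\qquad h(y)\le Ch(x)\ \text{ if }d(x,y)\le1 .
\end{equation}
Put $\|f\|_{(\lambda)}=\sup_xh(x)^{-\lambda}|f(x)|$. The space $\Ctem$ consists of the continuous functions for which these norms are finite for all $\lambda>0$, and it carries the topology they generate. It is complete, and it is closed under products, maxima and minima.

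\subsubsection*{Generator}
The operator $\mathcal L$ generates a Feller process $Y$ on $\X$, with expectation $\Pi_z$ when $Y_0=z$. The process has jointly measurable transition densities $G_t(z,x)\in[0,\infty)$ satisfying
\begin{equation}\label{a:CK}
G_{r+t}(z,x)=\int G_r(z,y)G_t(y,x)\,m(\dd y),\qquad r,t>0,\quad z,x\in\X .
\end{equation}
We write
\[
g^x_t=G_t(\cdot,x),\qquad P^*_tf(x)=\int g^x_tf\,\dd m,\qquad P_0^*f=f .
\]
We assume that
\begin{equation}\label{a:cont}
t\mapsto P^*_tf\text{ is a continuous map }[0,\infty)\to\Ctem\text{ for each }f\in\Ctem .
\end{equation}
We also assume that, for some $\beta\in[0,1)$ and $\xi_1,\xi_2>0$,
\begin{equation}\label{a:holder}
\|g^x_t-g^x_{t'}\|_{L^1}\le Ct^{-\beta}(t'-t)^{\xi_1},\qquad
\|g^x_t-g^{x'}_t\|_{L^1}\le Ct^{-\beta}d(x,x')^{\xi_2}
\end{equation}
whenever $0<t\le t'\le1$ and $d(x,x')\le1$.

\subsubsection*{Stochastic basis}
Let $K$ be a symmetric, non-negative definite Radon measure on $\X^2$. For Borel functions with $\iint|\phi(y)\phi(z)|K(\dd y,\dd z)<\infty$, set
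\[
\|\phi\|_K^2=\iint\phi(y)\phi(z)\,K(\dd y,\dd z).
\]
Let $\mathcal H$ be the separable Hilbert space obtained from this seminorm by taking the quotient and completing. We assume that there is $\alpha\in(0,1)$ such that, for each $\lambda\in[0,1]$,
\begin{equation}\label{a:kernel}
P^*_th^\lambda(x)\le Ch(x)^\lambda,\qquad\|h^\lambda g^x_t\|_K^2\le Ct^{-\alpha}h(x)^{2\lambda},\qquad t\in(0,1],\ x\in\X .
\end{equation}

The noise $W$ is a generalized Wiener process on $\mathcal H$ with bounded covariance operator $Q$, relative to an augmented filtration $(\mathscr F_t)$ on $(\Omega,\mathscr F,\bbP)$; see \cite[Chapter 4]{DPZ}. A random field is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of its other variables. If $\Sigma$ is predictable and $\int_0^t\|\Sigma_s\|_K^2\dd s<\infty$ almost surely for all $t$, then $\iint_0^t\Sigma\,\dd W$ is a continuous local martingale. Its quadratic variation is at most $\|Q\|\int_0^t\|\Sigma_s\|^2_K\dd s$.

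\subsection{Main results}
The coefficients $b$ and $\sigma$ are predictable functions on $\Omega\times\R_+\times\X\times\R$. Write $F=(b,\sigma)$. We assume that for each $T$ there is a constant $L_T$ such that, outside a fixed null set,
\begin{equation}\label{a:lip}
|F(t,x,u)|\le L_T(1+|u|),\qquad|F(t,x,u)-F(t,x,u')|\le L_T|u-u'|
\end{equation}
for all $t\le T$, $x\in\X$ and $u,u'\in\R$.

Call a random field \emph{regular} if it is adapted and has continuous paths in $\Ctem$. A \textbf{mild solution} of \eqref{eq:spde} is a regular field $u$ such that, for each $(t,x)$, almost surely,
\begin{equation}\label{eq:mild}
\begin{split}
u_t(x)=P^*_tf(x)&+\iint_0^tg^x_{t-s}(z)\,b(s,z,u_s(z))\,\dd s\,m(\dd z)\\
&+\iint_0^tg^x_{t-s}(z)\,\sigma(s,z,u_s(z))\,W(\dd s,\dd z).
\end{split}
\end{equation}

\begin{thm}\label{thm:wp}
Assume \eqref{a:lip}. For each $f\in\Ctem$, equation \eqref{eq:spde} has a mild solution, and any two mild solutions are indistinguishable. For $T>0$, $\lambda\in[0,1]$ and $p\ge2$,
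\begin{equation}\label{eq:moment}
\sup_{t\le T,\,x\in\X}h(x)^{-\lambda}\|u_t(x)\|_p\le C\big(1+\|f\|_{(\lambda)}\big).
\end{equation}
Here $C$ is independent of $f$, and depends on $F$ and $W$ only through $L_T$ and $\|Q\|$.
\end{thm}

The strict inequalities require the \emph{instant propagation} condition of \cite{FSY}. It asks that, for all $x_0\in\X$ and $0<\underline r<V$, there be $c>0$ such that, for all sufficiently small $\delta>0$,
\begin{equation}\label{a:prop}
P^*_t\one_{B_r(x_0)}\ge c\ \text{ on }B_{r+V\delta}(x_0),\qquad t\in(\delta,2\delta),\quad r\in(\underline r,V).
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{a:lip}, and let $u,u'$ be the mild solutions starting from $f,f'\in\Ctem$.
\begin{enumerate}
\item\label{p:weak} (Comparison principle) If $f\ge f'$, then almost surely $u\ge u'$ on $[0,\infty)\times\X$.
\item\label{p:strong} (Strong comparison principle) Assume \eqref{a:prop}. If $f\ge f'$ and $f\ne f'$, then almost surely $u>u'$ on $(0,\infty)\times\X$.
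\item\label{p:pos} (Strict positivity) Assume \eqref{a:prop}, and that almost surely $b(t,x,0)\ge0$ and $\sigma(t,x,0)=0$ for all $(t,x)$. If $f\ge0$ and $f\neq0$, then almost surely $u>0$ on $(0,\infty)\times\X$.
\end{enumerate}
\end{thm}

These theorems contain Theorems 1.3 and 1.4 of \cite{FSY}. Each part of the latter has two further hypotheses: that $b$ and $\sigma$ are continuous in $(x,u)$, and that $\sup_x\|g^x_\eps\one_{B_\rho(x)^{\mathrm c}}\|_K\to0$ as $\eps\downarrow0$ for each $\rho\in(0,1)$. We use neither.

\subsection{Examples}
The classical case is $\X=\R$ with the Laplacian and space-time white noise. There one can take $h(x)=e^{|x|}$, $\alpha=\beta=\xi_1=1/2$ and $\xi_2=1$. Metric graphs, fractals, stable-type kernels and Riemannian manifolds are discussed in \cite[Section 1.4]{FSY}. In each setting, Theorem \ref{thm:main} also allows coefficients that are only measurable in space. An example is $\sigma(t,x,u)=\one_A(x)u$, where the noise acts only on an arbitrary Borel set $A$.

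\section{Preliminaries}\label{sec:pre}

Fix a time horizon $T\ge1$, on which constants may depend, and put $\kappa=(1-\alpha)/2$. We set the coefficients equal to zero on the exceptional null sets in their hypotheses. Note that regular fields are jointly continuous and predictable.

By \eqref{a:entropy} and completeness, closed balls are compact. By \eqref{a:weight}, the closed set $\{h\le R\}$ meets only finitely many of the balls $B_1(x_n)$. Hence
\begin{equation}\label{eq:compact}
\{h\le R\}\text{ is compact for every }R .
\end{equation}

We treat the drift and the noise together. For a Borel function $\phi$, let
\[
N(\phi)=\|\phi\|_{L^1}+\big\||\phi|\big\|_K\in[0,\infty].
\]
This quantity is increasing in $|\phi|$. If $\phi_n\to0$ pointwise and $|\phi_n|\le\phi$ with $N(\phi)<\infty$, then $N(\phi_n)\to0$ by dominated convergence. Tonelli's theorem and the Cauchy--Schwarz inequality for $K$ give Minkowski's inequality
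\begin{equation}\label{eq:mink}
N\Big(\int\phi^y\,\nu(\dd y)\Big)\le\int N(\phi^y)\,\nu(\dd y).
\end{equation}
For a predictable $\R^2$-valued field $\Phi=(B,\Sigma)$, define
\begin{gather*}
\iint_r^t\Phi\cdot\dd\bW=\iint_r^tB(s,z)\,\dd s\,m(\dd z)+\iint_r^t\Sigma(s,z)\,W(\dd s,\dd z),\\
(I\Phi)_t(x)=\iint_0^tg^x_{t-s}\,\Phi\cdot\dd\bW .
\end{gather*}
Equation \eqref{eq:mild} then reads $u=P^*f+IF(u)$. The first lemma restates the Burkholder--Davis--Gundy inequality and the stochastic Fubini theorem in this notation.

\begin{lemma}\label{lem:int}
For $p\ge2$ and $0\le r\le t\le T$,
\begin{equation}\label{eq:bdg}
\Big\|\iint_r^t\Phi\cdot\dd\bW\Big\|_p^2\le C\int_r^tN\big(\|\Phi(s,\cdot)\|_p\big)^2\,\dd s .
\end{equation}
Let $\nu$ be a finite measure on $\X$, and let $\Phi^y(s,z)$ be predictable with the additional variable $y\in\X$. If $\sup_y\int_r^tN(\|\Phi^y(s,\cdot)\|_2)^2\dd s<\infty$, then almost surely
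\begin{equation}\label{eq:fubini}
\int\Big(\iint_r^t\Phi^y\cdot\dd\bW\Big)\nu(\dd y)=\iint_r^t\Big(\int\Phi^y\,\nu(\dd y)\Big)\cdot\dd\bW ,
\end{equation}
for any jointly measurable version of the inner integral on the left.
\end{lemma}

In the next lemma, $\Delta=1\wedge(|t-t'|+d(x,x'))$ is the truncated distance between $(t,x)$ and $(t',x')$.

\begin{lemma}\label{lem:kernel}
There are $\xi,\xi'>0$ and $\alpha'\in(0,1)$ such that, for $0<t\le t'\le T$ and $x,x'\in\X$,
\begin{gather}
P^*_th^\lambda\le Ch^\lambda,\qquad N(h^\lambda g^x_t)\le Ct^{-\alpha/2}h(x)^\lambda\qquad(0\le\lambda\le1),\label{eq:k1}\\
\|g^x_t-g^{x'}_{t'}\|_{L^1}\le Ct^{-\beta}\Delta^\xi,\label{eq:k2}\\
N\big(h^\lambda(g^x_t-g^{x'}_{t'})\big)\le Ct^{-\alpha'/2}\Delta^{\xi'}\big(h(x)+h(x')\big)^\lambda\qquad(0\le\lambda\le\tfrac12).\label{eq:k3}
\end{gather}
\end{lemma}

For a random field $X$ on $[0,T]\times\X$, put
\[
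\|X\|_{\lambda,p,A}=\sup_{t\le T,\,x\in\X}e^{-At}h(x)^{-\lambda}\|X_t(x)\|_p,\qquad\|X\|_{\lambda,p}=\|X\|_{\lambda,p,0}.
\]

\begin{lemma}\label{lem:conv}
For $\lambda\in[0,1]$, $p\ge2$ and $A\ge1$, with $C$ independent of $A$ and $\Phi$,
\begin{equation}\label{eq:contract}
\|I\Phi\|_{\lambda,p,A}\le CA^{-\kappa}\|\Phi\|_{\lambda,p,A}.
\end{equation}
There is also $\gamma>0$ with the following property. Let $\lambda\in(0,1/2]$, and let $p$ be large enough in terms of $\lambda$. If $\|\Phi\|_{\lambda,p}<\infty$, then $I\Phi$ has a jointly continuous version, and
\begin{equation}\label{eq:path}
\big\|[I\Phi]_{2\lambda}\big\|_p\le C\|\Phi\|_{\lambda,p},\qquad\text{where}\quad[X]_{\lambda}=\sup_{0\le s<t\le T}\frac{\|X_t-X_s\|_{(\lambda)}}{(t-s)^\gamma}.
\end{equation}
In particular, $I\Phi$ is regular if $\|\Phi\|_{\lambda,p}<\infty$ for all $\lambda>0$ and $p\ge2$.
\end{lemma}

\section{Proof of strong well-posedness}\label{sec:wp}

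\begin{proof}[Proof of Theorem \ref{thm:wp}]
It suffices to work on $[0,T]$, because uniqueness lets us glue the solutions for different horizons. Given $\lambda$ and $p$, choose $A$ so that the constant in \eqref{eq:contract} satisfies $CA^{-\kappa}L_T\le1/2$.

\emph{Step 1. Existence.} Let $u^0=P^*f$ and $u^{n+1}=P^*f+IF(u^n)$. By \eqref{a:cont}, \eqref{eq:k1} and Lemma \ref{lem:conv}, induction shows that each $u^n$ is regular and that
\[
\|u^{n+1}-u^n\|_{\lambda,p,A}\le C2^{-n}\big(1+\|f\|_{(\lambda)}\big),\qquad\lambda\in[0,1],\quad p\ge2 .
\]
Applying \eqref{eq:path} to $F(u^{n})-F(u^{n-1})$ gives $\sum_n[u^{n+1}-u^n]_{\lambda}<\infty$ almost surely, for each $\lambda\in(0,1]$. All the $u^n$ start from $f$. They therefore converge almost surely in $C([0,T];\Ctem)$ to a regular field $u$. By Fatou's lemma,
\[
\|u-u^n\|_{\lambda,p}\le C2^{-n}\big(1+\|f\|_{(\lambda)}\big).
\]
The case $n=0$ gives \eqref{eq:moment}. Letting $n\to\infty$ and using \eqref{eq:contract} gives \eqref{eq:mild}.

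\emph{Step 2. Uniqueness.} We localize as in \cite{Shi}. Let $u,u'$ be mild solutions starting from $f$, and set
\[
\tau_n=\inf\{t\le T:\|u_t-u'_t\|_{(1)}\ge n\},\qquad X_t=\one_{\{t\le\tau_n\}}(u_t-u'_t),
\]
with $\inf\emptyset=\infty$. Then $|X|\le nh$, and $\Phi=\one_{\{t\le\tau_n\}}(F(u)-F(u'))$ satisfies $|\Phi|\le L_T|X|$. For each $(t,x)$ we have $X_t(x)=\one_{\{t\le\tau_n\}}(I\Phi)_t(x)$ almost surely. Hence $\|X\|_{1,2,A}\le\frac12\|X\|_{1,2,A}<\infty$, and so $X_t(x)=0$ almost surely. Since $\tau_n=\infty$ for large $n$ and both fields are continuous, $u$ and $u'$ are indistinguishable.
\end{proof}

\section{Proof of the comparison principle}\label{sec:weak}

Let $a=(a_1,a_2)$ and $q\ge0$ be predictable fields, each bounded by a deterministic constant on $[0,T]\times\X$ for every $T$. Write $\dd M=a\cdot\dd\bW$, and consider the linear equation
\begin{equation}\label{eq:lin}
v_t(x)=P^*_tv_0(x)+\int_0^tP^*_{t-s}q_s(x)\,\dd s+\iint_0^tg^x_{t-s}(z)v_s(z)\,M(\dd s,\dd z).
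\end{equation}
This is \eqref{eq:mild} with $b=q+a_1u$ and $\sigma=a_2u$. So Theorem \ref{thm:wp} applies to it when $v_0$ is deterministic.

We need one more fact about the kernel: paths that move far in a very short initial time contribute little to it. For $\rho\in(0,1]$ and $0<\eps<r$, define
\[
\Gamma^x_{\eps,r}(z)=\int_{\{y:\,d(y,z)>\rho\}}G_\eps(z,y)G_{r-\eps}(y,x)\,m(\dd y).
\]
By \eqref{a:CK}, $\Gamma^x_{\eps,r}\le g^x_r$.

\begin{lemma}\label{lem:far}
For fixed $\rho\in(0,1]$, as $\delta\downarrow0$,
\[
\ell(\rho,\delta):=\sup\big\{h(x)^{-1}N(\Gamma^x_{\eps,r}):0<\eps<\delta,\ \rho\le r\le T,\ x\in\X\big\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\tau=\rho/3$ and $\eps<\tau$. By the Markov property,
\[
\Gamma^x_{\eps,2\tau}(z)=\Pi_z\big[\one_{\{d(Y_\eps,z)>\rho\}}G_\tau(Y_\tau,x)\big].
\]
The variable $G_\tau(Y_\tau,x)$ has finite mean $G_{2\tau}(z,x)$, and $Y_\eps\to z$ in probability because $Y$ is Feller. Thus $\Gamma^x_{\eps,2\tau}(z)\to0$ as $\eps\downarrow0$, for every $x$ and $z$. Since $\Gamma^x_{\eps,2\tau}\le g^x_{2\tau}$, the functions $j_\eps(x)=N(\Gamma^x_{\eps,2\tau})$ are bounded by $C\tau^{-\alpha/2}$ and tend to zero pointwise.

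By \eqref{a:CK} and \eqref{eq:mink},
\[
N(\Gamma^x_{\eps,r})\le P^*_{r-2\tau}j_\eps(x),\qquad(r,x)\in[\rho,T]\times\X .
\]
As functions of $(r,x)$, the right-hand sides are uniformly bounded by \eqref{eq:k1} and equicontinuous by \eqref{eq:k2}. They tend to zero pointwise by dominated convergence, hence uniformly on compact sets. By \eqref{eq:compact}, the convergence is uniform on $[\rho,T]\times\X$ after division by $h(x)$.
\end{proof}

The next proposition is the main step. It allows random initial values, which we need in Section \ref{sec:strong}.

\begin{prop}\label{prop:nonneg}
Let $v$ be a regular solution of \eqref{eq:lin} on $[0,T]$ with $\|v\|_{0,4}<\infty$ and $v_0\ge0$. Then almost surely $v\ge0$ on $[0,T]\times\X$.
\end{prop}

\begin{proof}
The field $v$ is continuous and bounded in $L^4(\Omega)$, so it is bounded and continuous as a map into $L^2(\Omega)$. This map is uniformly continuous on each compact set $[0,T]\times\{h\le R\}$. Together with \eqref{a:weight}, this shows that
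\[
\mu(\rho):=\sup\big\{h(z)^{-1}\|v_t(y)-v_s(z)\|_2:|t-s|\le\rho,\ d(y,z)\le\rho\big\}
\]
tends to zero as $\rho\downarrow0$. Fix $\rho\in(0,1]$ and an integer $J$ with $\delta:=T/J\le\rho$, and put $t_k=k\delta$. Constants below do not depend on $\rho$ or $\delta$.

\emph{Step 1. A non-negative sequence.} For $0\le k<J$, let
\[
\zeta_k(y)=\iint_{t_k}^{t_{k+1}}g^y_{t_{k+1}-s}(z)\,M(\dd s,\dd z),\qquad\bar q_k(y)=\int_{t_k}^{t_{k+1}}P^*_{t_{k+1}-s}q_s(y)\,\dd s\ge0 .
\]
Both have the form $(I\Phi)_{t_{k+1}}$ with $\Phi$ bounded, so we may take them to be $\Ctem$-valued. By \eqref{eq:bdg} and \eqref{eq:k1},
\begin{equation}\label{eq:zeta}
\|\zeta_k(y)\|_p\le C_p\,\delta^\kappa\qquad\text{for every }p\ge2 .
\end{equation}
Define $w_0=P^*_\delta v_0$ and
\begin{equation}\label{eq:scheme}
\bar w_k=w_k\wedge|v_{t_k}|,\qquad w_{k+1}=P^*_\delta\big[w_k+(\zeta_k\vee(-1))\,\bar w_k+\bar q_k\big].
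\end{equation}
If $w_k\ge0$, then $0\le\bar w_k\le w_k$, and the bracket is non-negative. By induction, $w_k$ is a non-negative, $\mathscr F_{t_k}$-measurable element of $\Ctem$. Moreover,
\begin{equation}\label{eq:clip}
\|\bar w_k(y)\|_4\le C,\qquad|\bar w_k-v_{t_k}|\le|w_k-v_{t_k}| .
\end{equation}
We will show that the errors
\[
e_k=\sup_yh(y)^{-1}\|w_k(y)-v_{t_k}(y)\|_2
\]
are small.

\emph{Step 2. An identity for the error.} Fix $n<J$ and $x\in\X$. Since $\zeta\vee(-1)=\zeta+(1+\zeta)^-$, iterating \eqref{eq:scheme} gives
\[
w_n=P^*_{t_{n+1}}v_0+\int_0^{t_n}P^*_{t_{n+1}-s}q_s\,\dd s+\sum_{k<n}P^*_{t_n-t_k}\big[\zeta_k\bar w_k+(1+\zeta_k)^-\bar w_k\big].
\]
The factor $\bar w_k(y)$ is $\mathscr F_{t_k}$-measurable, so it can be moved inside the integral that defines $\zeta_k(y)$. We then apply \eqref{eq:fubini} with $\nu=g^x_{t_n-t_k}m$, which is allowed by \eqref{eq:k1} and \eqref{eq:clip}. Subtracting \eqref{eq:lin} at time $t_{n+1}$, we obtain
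\begin{equation}\label{eq:error}
w_n(x)-v_{t_{n+1}}(x)=\iint_0^{t_n}\Psi(s,z)\,M(\dd s,\dd z)+R_1-R_2 ,
\end{equation}
where
\begin{align*}
R_1&=\sum_{k<n}P^*_{t_n-t_k}\big[(1+\zeta_k)^-\bar w_k\big](x),\\
R_2&=\iint_{t_n}^{t_{n+1}}g^x_{t_{n+1}-s}\,\big(va+(q,0)\big)\cdot\dd\bW ,
\end{align*}
and, for $t_k<s<t_{k+1}$,
\begin{equation}\label{eq:Psi}
\Psi(s,z)=\int G_{t_{k+1}-s}(z,y)\,G_{t_n-t_k}(y,x)\,\big(\bar w_k(y)-v_s(z)\big)\,m(\dd y).
\end{equation}
Here we used \eqref{a:CK}: the product of the two kernels in \eqref{eq:Psi} has integral exactly $g^x_{t_{n+1}-s}(z)$.

\emph{Step 3. The three terms.} By \eqref{eq:bdg} and \eqref{eq:k1}, $\|R_2\|_2\le C\delta^\kappa$.

For every real $\zeta$ we have $(1+\zeta)^-\le|\zeta|^{2/\kappa}$. So \eqref{eq:zeta}, \eqref{eq:clip} and the Cauchy--Schwarz inequality give $\|(1+\zeta_k(y))^-\bar w_k(y)\|_2\le C\delta^2$. There are at most $T/\delta$ terms in $R_1$, and hence $\|R_1\|_2\le C\delta$.

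It remains to bound $\Psi$. By \eqref{eq:clip}, $\|\bar w_k(y)-v_s(z)\|_2$ is always at most $C$. When $d(y,z)\le\rho$, it is also at most
\[
e_kh(y)+\mu(\rho)h(z)\le C\big(e_k+\mu(\rho)\big)h(z).
\]
Split the integral \eqref{eq:Psi} according to whether $d(y,z)\le\rho$. With $r=t_{n+1}-s$ and $\eps=t_{k+1}-s$, this gives
\[
\|\Psi(s,z)\|_2\le C\big(e_k+\mu(\rho)\big)h(z)g^x_r(z)+C\,\Gamma^x_{\eps,r}(z).
\]
For the last term, use $\Gamma^x_{\eps,r}\le g^x_r$ if $r<\rho$, and the definition of $\ell$ otherwise. By \eqref{eq:k1},
\begin{equation}\label{eq:NPsi}
N\big(\|\Psi(s,\cdot)\|_2\big)\le Ch(x)\Big[\big(e_k+\mu(\rho)+\one_{\{r<\rho\}}\big)r^{-\alpha/2}+\ell(\rho,\delta)\Big].
\end{equation}

\emph{Step 4. Conclusion.} Put $\eta=\mu(\rho)+\rho^\kappa+\ell(\rho,\delta)$. We combine \eqref{eq:error}, \eqref{eq:NPsi} and \eqref{eq:bdg} with the bound $\|v_{t_{n+1}}(x)-v_{t_n}(x)\|_2\le\mu(\rho)h(x)$. The result is
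\[
e_n^2\le C\eta^2+C\sum_{k<n}e_k^2\int_{t_k}^{t_{k+1}}(t_n-s)^{-\alpha}\,\dd s,\qquad0\le n<J .
\]
By induction, each $e_n$ is finite. The number $\hat e=\max_{n<J}\exp(-At_n)\,e_n^2$ satisfies
\[
\hat e\le C\eta^2+C\hat e\int_0^\infty r^{-\alpha}\exp(-Ar)\,\dd r .
\]
Taking $A$ large, independently of $\rho$ and $\delta$, we get $\max_{n<J}e_n\le C\eta$.

Now let $t\in[0,T]$, and choose $n<J$ with $t\in[t_n,t_{n+1}]$. Since $w_n\ge0$,
\[
\|v_t(x)^-\|_2\le\|v_t(x)-w_n(x)\|_2\le\big(e_n+\mu(\rho)\big)h(x)\le C\eta\,h(x).
\]
Let $\delta\downarrow0$ and then $\rho\downarrow0$. By Lemma \ref{lem:far}, $v_t(x)\ge0$ almost surely. Continuity and separability make this hold simultaneously for all $(t,x)$.
\end{proof}

\begin{corollary}\label{cor:nonneg}
If $v_0=f\in\Ctem$ is deterministic and non-negative, then the solution of \eqref{eq:lin} is almost surely non-negative on $[0,\infty)\times\X$.
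\end{corollary}

\begin{proof}
Let $v^n$ be the solution starting from $f\wedge n$. By \eqref{eq:moment} with $\lambda=0$ and Proposition \ref{prop:nonneg}, $v^n\ge0$. We have
\[
v-v^n=P^*(f-n)^++I\big((v-v^n)a\big),\qquad(f-n)^+\le f^2/n ,
\]
and $\|v-v^n\|_{1,2}<\infty$ by \eqref{eq:moment}. So \eqref{eq:contract}, with $A$ large, gives
\[
\|v-v^n\|_{1,2}\le C\|f\|_{(1/2)}^2/n\longrightarrow0 .
\]
The claim follows because $v$ is continuous and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\eqref{p:weak}]
Let $v=u-u'$ and
\begin{equation}\label{eq:linearize}
a(t,x)=\frac{F(t,x,u_t(x))-F(t,x,u'_t(x))}{u_t(x)-u'_t(x)},
\end{equation}
with $a=0$ where $u=u'$. This field is predictable, and $|a|\le L_T$ on $[0,T]\times\X$. Then $v$ solves \eqref{eq:lin} with $q=0$ and $v_0=f-f'\ge0$, so Corollary \ref{cor:nonneg} applies.
\end{proof}

\section{Proof of strong comparison principle and strict positivity}\label{sec:strong}

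Both remaining statements follow from the next proposition. Its proof is the iteration of \cite{Mue}, in the linear form used in \cite{MN,CFG}.

\begin{prop}\label{prop:strict}
Assume \eqref{a:prop}. Let $v$ be the solution of \eqref{eq:lin} with deterministic initial value $f\in\Ctem$, where $f\ge0$ and $f(x_0)>0$ for some $x_0$. Then almost surely $v>0$ on $(0,\infty)\times\X$.
\end{prop}

\begin{proof}
By linearity and Corollary \ref{cor:nonneg}, $v$ dominates the solution with initial value $f\wedge1$ and source $q=0$. We may therefore assume that $f\le1$ and $q=0$. Then $v\ge0$, and $\|v\|_{0,4}<\infty$ for every time horizon.

Choose $r>0$ so that $f>0$ on $\{d(x_0,\cdot)\le2r\}$. Fix $R>r$, $T\ge1$ and $0<\tau<T/2$. It suffices to prove that almost surely
\begin{equation}\label{eq:goal}
v>0\quad\text{on }[2\tau,T]\times\{d(x_0,\cdot)\le R\}.
\end{equation}

\emph{Step 1. Deterministic spreading.} Let $\delta=T/J\le\min(r,\tau,1/2)$ and $t_k=k\delta$. Define
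\[
r_k=\min(r+Rt_k/\tau,\,R),\qquad\Lambda_k=\{x:d(x_0,x)\le r_k+\delta\},
\]
and choose continuous functions $\varphi_k$ with $\one_{B_{r_k}(x_0)}\le\varphi_k\le\one_{\Lambda_k}$. With $V=R+R/\tau+1$, we have $r_k\in(r/2,V)$ and $\Lambda_{k+1}\subset B_{r_k+V\delta}(x_0)$. By \eqref{a:prop}, there is $c>0$ such that, for all small $\delta$ and all $k$,
\begin{equation}\label{eq:spread}
P^*_t\varphi_k(x)\ge c,\qquad(t,x)\in[\delta,2\delta]\times\Lambda_{k+1}.
\end{equation}
The endpoints $t=\delta$ and $t=2\delta$ are included by \eqref{a:cont}.

\emph{Step 2. The effect of the noise.} For $k<J$, shift the filtration, the noise and the field $a$ by the time $t_k$. Let $U^k$ solve the shifted equation \eqref{eq:lin} on $[0,1]$, with $U^k_0=\varphi_k$. By \eqref{eq:moment}, $\|U^k\|_{0,p}\le C$. For large $p$, \eqref{eq:path} with $\lambda=1/2$ then gives
\[
\big\|[U^k-P^*\varphi_k]_1\big\|_p\le C ,
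\]
uniformly in $k$ and $\delta$. Take $p$ so large that also $\gamma p\ge2$, and let $H$ be the maximum of $h$ on $\{d(x_0,\cdot)\le R+1\}$. By Markov's inequality, the event
\[
\Omega_\delta=\big\{(2\delta)^\gamma H\,[U^k-P^*\varphi_k]_1<c\ \text{ for all }k<J\big\}
\]
has probability at least $1-CJ\delta^{\gamma p}\ge1-C\delta$. The field $U^k-P^*\varphi_k$ vanishes at time $0$. So on $\Omega_\delta$, \eqref{eq:spread} gives
\begin{equation}\label{eq:Upos}
U^k>0\quad\text{on }[\delta,2\delta]\times\Lambda_{k+1},\qquad k<J .
\end{equation}

\emph{Step 3. Iteration.} Apply $P^*_t$ to \eqref{eq:lin} at time $t_k$. By \eqref{eq:fubini} and \eqref{a:CK},
\[
P^*_tv_{t_k}(x)=P^*_{t_k+t}f(x)+\iint_0^{t_k}g^x_{t_k+t-s}(z)v_s(z)\,M(\dd s,\dd z).
\]
Thus $(v_{t_k+t})_{t\ge0}$ solves the shifted equation with initial value $v_{t_k}$. Let
\[
\theta_k=1\wedge\min_{\Lambda_k}v_{t_k}.
\]
This variable is $\mathscr F_{t_k}$-measurable and lies in $[0,1]$, and $v_{t_k}\ge\theta_k\varphi_k$. By linearity, $v_{t_k+\cdot}-\theta_kU^k$ satisfies the hypotheses of Proposition \ref{prop:nonneg} for the shifted equation. Hence, almost surely,
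\begin{equation}\label{eq:dominate}
v_{t_k+t}\ge\theta_kU^k_t,\qquad0\le t\le1,\quad k<J .
\end{equation}

Now work on $\Omega_\delta$. By the choice of $r$, we have $\theta_0>0$. If $\theta_k>0$, then \eqref{eq:Upos} and \eqref{eq:dominate} give $v>0$ on $[t_{k+1},t_{k+2}]\times\Lambda_{k+1}$. Since $\Lambda_{k+1}$ is compact, it follows that $\theta_{k+1}>0$. By induction, $v>0$ on $[t_k,t_{k+1}]\times\Lambda_k$ for $1\le k\le J$.

Every $t\in[2\tau,T]$ lies in one of these intervals with $t_k\ge\tau$, and then $r_k=R$. So \eqref{eq:goal} holds with probability at least $1-C\delta$. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\eqref{p:strong} and \eqref{p:pos}]
For \eqref{p:strong}, apply Proposition \ref{prop:strict} to $v=u-u'$, with $a$ as in \eqref{eq:linearize} and $q=0$.

For \eqref{p:pos}, define $a$ by \eqref{eq:linearize} with the zero function in place of $u'$, and let $q_t(x)=b(t,x,0)$. Then $0\le q\le L_T$ on $[0,T]\times\X$, and $F(u)=ua+(q,0)$. So $u$ itself solves \eqref{eq:lin}, and Proposition \ref{prop:strict} applies again.
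\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:int}}
Let $\Phi=(B,\Sigma)$. The Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz inequalities give
\begin{align*}
\Big\|\iint_r^t\Sigma\,\dd W\Big\|_p^2&\le C\Big\|\int_r^t\|\Sigma_s\|_K^2\,\dd s\Big\|_{p/2}\\
&\le C\int_r^t\iint\|\Sigma(s,y)\|_p\|\Sigma(s,z)\|_p\,K(\dd y,\dd z)\,\dd s .
\end{align*}
The $L^p$ norm of the drift part is at most $\int_r^t\int\|B(s,z)\|_p\,m(\dd z)\,\dd s$. The Cauchy--Schwarz inequality in $s$ completes the proof of \eqref{eq:bdg}.

For the drift part, \eqref{eq:fubini} is Fubini's theorem. For the noise part we use \cite[Theorem 4.33]{DPZ}. That theorem permits the exchange for a finite measure $\nu$ and a jointly measurable family of predictable integrands with
\[
\int\Big(\E\int_r^t\|\Sigma^y_s\|_K^2\,\dd s\Big)^{1/2}\nu(\dd y)<\infty .
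\]
Our hypothesis implies this condition, even with $|\Sigma^y_s|$ in place of $\Sigma^y_s$. By \eqref{eq:mink}, for almost every $(\omega,s)$, the integral $\int\Sigma^y(s,z)\nu(\dd y)$ converges absolutely outside a null set for the marginal of $K$. We set it to zero where it does not converge. Pairing with functions in $\mathcal H$ and using Fubini's theorem identifies it with the Bochner integral in the cited result. \qed

\subsection{Proof of Lemma \ref{lem:kernel}}
Write $P_r\phi=\int g^y_r\,\phi(y)\,m(\dd y)$, so that \eqref{a:CK} reads $g^x_{r+t}=P_rg^x_t$.

The first bound in \eqref{eq:k1} follows by iterating \eqref{a:kernel}. For $t\le1$, the second is contained in \eqref{a:kernel}. For $t>1$, write $g^x_t=P_1g^x_{t-1}$; then \eqref{eq:mink} gives $N(h^\lambda g^x_t)\le CP^*_{t-1}h^\lambda(x)\le Ch(x)^\lambda$. This proves \eqref{eq:k1}. By \eqref{eq:mink} again, for $0<r\le T$,
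\begin{equation}\label{eq:smooth}
\|P_r\phi\|_{L^1}\le C\|\phi\|_{L^1},\qquad N(h^\lambda P_r\phi)\le Cr^{-\alpha/2}\|h^\lambda\phi\|_{L^1}.
\end{equation}

Let $\xi=\xi_1\wedge\xi_2$. If $\Delta\ge1/2$, then \eqref{eq:k2} follows from \eqref{eq:k1}. If $\Delta<1/2$ and $t\le1/2$, it follows from \eqref{a:holder}. The remaining case reduces to $t=1/2$, by \eqref{eq:smooth} and the identity
\[
g^x_t-g^{x'}_{t'}=P_{t-1/2}\big(g^x_{1/2}-g^{x'}_{t'-t+1/2}\big).
\]

Finally, choose $\vartheta\in(0,1/2]$ with $\alpha':=\alpha+2\beta\vartheta<1$, and let $\xi'=\xi\vartheta$. We have $g^x_t-g^{x'}_{t'}=P_{t/2}\phi$ with $\phi=g^x_{t/2}-g^{x'}_{t'-t/2}$. For $\lambda\le1/2$, H\"older's inequality, \eqref{eq:k1} and \eqref{eq:k2} give
\[
\|h^\lambda\phi\|_{L^1}\le\|\phi\|_{L^1}^\vartheta\,\|h^{\lambda/(1-\vartheta)}\phi\|_{L^1}^{1-\vartheta}\le Ct^{-\beta\vartheta}\Delta^{\xi'}\big(h(x)+h(x')\big)^\lambda .
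\]
Now \eqref{eq:k3} follows from \eqref{eq:smooth}. \qed

\subsection{Proof of Lemma \ref{lem:conv}}
By \eqref{eq:bdg} and \eqref{eq:k1},
\[
e^{-2At}\|(I\Phi)_t(x)\|_p^2\le Ch(x)^{2\lambda}\|\Phi\|^2_{\lambda,p,A}\int_0^\infty r^{-\alpha}e^{-2Ar}\,\dd r .
\]
The integral is a constant multiple of $A^{-2\kappa}$, which proves \eqref{eq:contract}.

For \eqref{eq:path} we use the following case of the Kolmogorov--Chentsov theorem \cite[Theorem 1.1]{KU}. Let $(\Theta,\Delta)$ be a metric space of diameter $1$ that is covered by at most $C_0\eps^{-D}$ balls of radius $\eps$, for each $\eps\in(0,1]$. Suppose that a real random field satisfies $\|X_\theta-X_{\theta'}\|_p\le C_1\Delta(\theta,\theta')^{2\gamma}$, where $\gamma p>D$. Then it has a continuous version whose $\gamma$-H\"older constant has $L^p$ norm at most $C(C_0,D,p,\gamma)\,C_1$.

Let $2\gamma=\xi'\wedge\kappa$, and give $\Theta_n=[0,T]\times B_1(x_n)$ the truncated distance $\Delta$. These spaces have diameter $1$ because $T\ge1$. By \eqref{a:entropy}, they satisfy the covering condition with $C_0$ and $D$ independent of $n$. For $(t,x),(t',x')\in\Theta_n$ with $t\le t'$, \eqref{eq:bdg} and Lemma \ref{lem:kernel} give
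\begin{align*}
&\|(I\Phi)_t(x)-(I\Phi)_{t'}(x')\|_p^2\\
&\quad\le C\|\Phi\|_{\lambda,p}^2\Big[\int_0^tN\big(h^\lambda(g^x_{t-s}-g^{x'}_{t'-s})\big)^2\dd s+\int_t^{t'}N\big(h^\lambda g^{x'}_{t'-s}\big)^2\dd s\Big]\\
&\quad\le C\|\Phi\|_{\lambda,p}^2\,h(x_n)^{2\lambda}\Delta^{4\gamma}.
\end{align*}
So for $\gamma p>D$, the field $I\Phi$ has a continuous version on $\Theta_n$. Its $\gamma$-H\"older constant $H_n$ satisfies $\|H_n\|_p\le Ch(x_n)^\lambda\|\Phi\|_{\lambda,p}$.

These versions agree almost surely on the overlaps of the countably many open sets $\Theta_n$. They therefore define a continuous version on $[0,T]\times\X$. If also $\lambda p\ge\lambda_0$, then \eqref{a:weight} gives
\[
\E\big([I\Phi]_{2\lambda}^p\big)\le C\sum_nh(x_n)^{-2\lambda p}\,\E H_n^p\le C\|\Phi\|_{\lambda,p}^p\sum_nh(x_n)^{-\lambda p}\le C\|\Phi\|_{\lambda,p}^p .
\]
This is \eqref{eq:path}. The last assertion of the lemma follows because $(I\Phi)_0=0$. \qed

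\end{document}
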